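\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage[margin=1in]{geometry}
\usepackage[numbers,sort&compress]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage{cleveref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{\mathsf{T}}
\DeclareMathOperator{\rd}{rd}
\DeclareMathOperator{\Rot}{Rot}

\title{Low-Memory Quantum Simulation: Reversible Rounding, Recursive Error Reduction, and Doubly Logarithmic Precision}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
State-vector simulation of an $n$-qubit circuit stores $2^n$ amplitudes, so the number of bits per amplitude decides which circuits fit on a device. For $g$ gates and a fixed error, the adaptive precision rule of Kumaresan et al.\ asks for order $n+\log g$ bits. Sharper rounding analyses give order $\log g$, and known recomputation schemes go below that order only with a superpolynomial slowdown. This paper lowers the requirement to $\bigO(\log\log g)$ bits for arbitrary circuits, at a polynomial slowdown. There are three results: (1)~for every fixed $\gamma>0$, a randomized simulator that reaches error $\eps$ with $\bigO(\log\log g+\log(1/\eps))$ bits per amplitude, all workspace included, in $\bigO(g^{2+\gamma})$ sweeps over memory; (2)~a variant that streams or samples the output state with $\bigO(\log\log(g/\eps))$ bits per amplitude; and (3)~a proof that simulators which round amplitude by amplitude after each gate need $\Omega(\log g)$ bits in every number format. Circuits of polynomial size can therefore be simulated to inverse-polynomial error in time $2^n\operatorname{poly}(n)$ with $\bigO(2^n\log\log n)$ bits, where the previous bound was $\bigO(2^n\log n)$. The results are asymptotic, and no experiments are reported.
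\end{abstract}

\section{Introduction}
\label{sec:introduction}

Quantum algorithms and processors are routinely checked against classical simulations. The most general method in common use keeps the whole state in memory. For gates $G_1,\dots,G_g$, each acting on at most two of $n$ qubits, it approximates
\begin{equation}
\psi=G_g\cdots G_1\vert 0^n\rangle\in\mathbb{C}^{2^n}.
\end{equation}
Memory usually sets the limit. The GPU framework of Kumaresan et al.~\cite{source} exhausts a 40~GiB device at 30 qubits, and the 50-qubit simulation of De~Raedt et al.~\cite{juqcs} required amplitudes to be cut to two bytes.

Two cost measures are used below. A simulator uses \emph{$b$ bits per amplitude} if its entire working memory, including scratch arrays and stored random bits, is at most $b\,2^n$ bits. A \emph{sweep} is a constant number of sequential scans over $\bigO(2^n)$ numbers, with a constant number of arithmetic operations per number. Gate-by-gate simulation makes $g$ sweeps. Vector norms are Euclidean, matrix norms are operator norms, and $\log$ has base two.

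Three obstacles stand in the way of a small $b$.

First, the precision rule of~\cite{source} depends on the dimension. It bounds the rounding error by $g\,2^n\epsilon_{\mathrm{mach}}$, and so needs about $n+\log(g/\eps)$ mantissa bits to certify error $\eps$. The term $n$ can be removed by standard normwise analysis~\cite{higham}.

Second, rounding errors accumulate. Even unbiased errors grow like $\sqrt g$, which leaves a word length of order $\log g$~\cite{betelu}.

Third, recomputation is expensive. For a circuit of depth $d$, known time--space trade-offs pay a factor $d^{\Theta(\log K)}$ in time to divide memory by $K$~\cite{ac,cds}. A slowdown polynomial in $d$ buys only a constant factor.

This paper overcomes the second and third obstacles. Its main contribution is a simulator whose word length is exponentially smaller as a function of the gate count. All implied constants below are absolute.

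\begin{theorem}
\label{thm:main}
Let $4\le g\le 2^{n/4}$, $0<\gamma\le1$, $1\le a\le g$ and $0<\eps\le1/2$. There is a randomized algorithm that, on any circuit with $n$ qubits and $g$ gates, makes $\bigO\bigl(g\,(g/a)^{1+\gamma}\bigr)$ sweeps and uses
\begin{equation}
\label{eq:bits}
b=\bigO\bigl(\gamma^{-1}\log\log g+\log a+\log(1/\eps)\bigr)
\end{equation}
bits per amplitude. With probability at least $1-\eps$ it ends holding a vector $\tilde\psi$ with $\|\tilde\psi-\psi\|\le\eps$.
\end{theorem}

For fixed $\gamma$ and $\eps$, the choice $a=g$ recovers the known bound of $\bigO(\log g)$ bits and $\bigO(g)$ sweeps. The choice $a=1$ gives $\bigO(\log\log g)$ bits and $\bigO(g^{2+\gamma})$ sweeps. Taking $a=1$ and $\gamma=1/\log\log g$ gives $\bigO((\log\log g)^2)$ bits and $g^{2+o(1)}$ sweeps.

The second contribution makes the dependence on $\eps$ doubly logarithmic as well, provided that the output need not stay in memory.

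\begin{theorem}
\label{thm:stream}
Let $g$ and $\gamma$ be as above, and let $2^{-n}\le\eps\le1/2$. With $\bigO(\gamma^{-1}\log\log(g/\eps))$ bits per amplitude and $\bigO(g^{2+\gamma}\eps^{-2}\log^3(1/\eps))$ sweeps, a randomized algorithm writes out in order the entries of a vector $\tilde\psi$ such that $\|\tilde\psi-\psi\|\le\eps$ with probability at least $1-\eps$. The same resources suffice to sample the output distribution of the circuit within total variation distance $2\eps$.
\end{theorem}

The third contribution is a lower bound (\cref{thm:lower}). It shows that a change of number format or rounding mode alone cannot achieve either result.

\Cref{sec:related} reviews earlier work, and \cref{sec:architecture} sets up the machine. \Cref{sec:gates,sec:recursion} construct the simulator. \Cref{sec:memory} bounds its memory and proves \cref{thm:main,thm:stream}. The lower bound is in \cref{sec:lower}, followed by limitations in \cref{sec:limitations} and open questions in \cref{sec:conclusion}.

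\section{Related Work}
\label{sec:related}

\subsection{GPU Simulators and Gate Fusion}

Kumaresan et al.~\cite{source} combine runtime backend selection, gate fusion, a choice between single and double precision, and a fallback to host memory. Atlas~\cite{atlas} and QSimAdv~\cite{qsimadv} group gates by integer or dynamic programming. Fusion lowers the number of sweeps, but errors still accumulate over the fused gates. It is complementary to the present method, since fusion into two-qubit blocks can be run first to reduce $g$.

\subsection{Reduced-Precision Simulation}

Applying $g$ small orthogonal transformations in floating point gives a normwise error $\bigO(g\,\epsilon_{\mathrm{mach}})$~\cite[Chapter~19]{higham}. Klamroth et al.~\cite{klamroth} derive computable bounds for circuit simulators. The closest earlier work is that of Betelu~\cite{betelu}, who asks how few bits per amplitude suffice. In his statistical model the squared error is proportional to $g\,2^{-b}$, and he proposes random dithering to remove bias. Practical encodings with one or two bytes~\cite{bharadwaj,juqcs} lose accuracy in a way that depends on the circuit.

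\subsection{Time--Space Trade-offs}

For $K$ a power of two, Aaronson and Chen~\cite[Section~4]{ac} compute an amplitude of a depth-$d$ circuit in time $\bigO(n2^nK^{-1}(2d)^{1+\log K})$ while storing $\bigO(2^nK^{-1}\log d)$ numbers. Recent catalytic algorithms for counting walks~\cite{edenhofer,chmel} and powering matrices~\cite{cds} have a similar form. For the $\ell$-th power of an $N\times N$ matrix, Theorem~3.1 of~\cite{cds} uses $\bigO(NK^{-1}\log N\log\ell)$ catalytic bits and time $\operatorname{poly}(N,(3K)^{\log\ell})$. These methods reduce how many numbers are stored, while each number keeps at least logarithmic length.

For very short circuits, amplitudes can now be computed in time $2^{\bigO(g/\sqrt{\log g})}$; see~\cite{bendaniel,eth} and the work of Tulsyan cited there. That bound exceeds the cost of state-vector simulation once $g$ is much larger than $n\sqrt{\log n}$.

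\subsection{Techniques Taken from Earlier Work}

The factorization of a rotation into three shears is due to Paeth~\cite{paeth}. Its block form with rounding, used in \cref{sec:single}, is the multi-dimensional lifting of Geiger et al.~\cite{geiger}. Earn and Tremaine~\cite{earn} study exactly reversible lattice versions of Hamiltonian maps. Stochastic rounding is surveyed in~\cite{croci}, and Alistarh et al.~\cite{qsgd} pair it with Elias codes~\cite{elias}. Uncomputation is due to Bennett~\cite{bennett}. The reuse of occupied registers comes from Ben-Or and Cleve~\cite{boc} and from catalytic computation~\cite{catalytic}, and processing a vector one block at a time appears in~\cite{bbrs}. A recursion of large arity with randomized rounding between levels is reminiscent of Saks and Zhou~\cite{sz}.

\subsection{Positioning of This Work}

The new element is an in-place, reversible procedure that \emph{reduces} accumulated rounding error and can be nested without copying the state or appreciably enlarging it. \Cref{tab:comparison} compares the outcome with earlier bounds. I know of no earlier algorithm for general circuits that uses $o(\log g)$ bits per amplitude and time $2^n\operatorname{poly}(g)$.

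\begin{table}[htbp]
\centering
\caption{Cost of simulation to a fixed error, for $g\ge n$ gates and depth $g^{\Omega(1)}$. Polylogarithmic factors in the time are omitted.}
\label{tab:comparison}
\begin{tabular}{lll}
\toprule
\textbf{Method} & \textbf{Bits per amplitude} & \textbf{Time}$/2^n$\\
\midrule
Precision rule of~\cite{source} & $\Theta(n+\log g)$ & $g$\\
Normwise or unbiased rounding~\cite{higham,betelu} & $\Theta(\log g)$ & $g$\\
Recomputation~\cite{ac}, constant $K$ & $\Omega(\log g)$ & $g^{\bigO(1)}$\\
Recomputation~\cite{ac}, polylogarithmic $K$ & $\bigO(\log\log g)$ or less & $g^{\Theta(\log\log g)}$\\
This work & $\bigO(\log\log g)$ & $g^{2+\gamma}$\\
\bottomrule
\end{tabular}
\end{table}

\section{System Architecture}
\label{sec:architecture}

The simulator is a recursion of arity $L$. Running $L$ subprograms in sequence multiplies the error variance by $L$. Each level undoes this growth by moving the state from one register to another in many small steps, whose errors average out. All levels share the same two registers, and each level owns only a short buffer. Since $L$ is polylogarithmic in $g$, the stored integers have polylogarithmic size on average, and hence $\bigO(\log\log g)$ bits.

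\subsection{Gate Representation}

The circuit is a read-only input. Its gate entries are assumed to be available to $p$ bits in time $\operatorname{poly}(p)$. One-qubit gates are treated as two-qubit gates. A standard use of the Cayley transform makes the gates rational while keeping them exactly unitary.

\begin{lemma}
\label{lem:rational}
Given a $4\times4$ unitary $G$ and $0<\eta\le1/2$, one can compute a unitary $G'$ with $\|G-G'\|\le\eta$ whose entries have rational real and imaginary parts, with a common denominator of $\bigO(\log(1/\eta))$ bits.
\end{lemma}

\begin{proof}
The five numbers $\pm1$, $\pm i$, $(3+4i)/5$ have modulus one and are more than $0.6$ apart. One of them is therefore at distance at least $0.3$ from the four eigenvalues of $G$. Constant precision suffices to find one, $z$, at distance at least $0.2$. The matrix $H=(zI+G)(zI-G)^{-1}$ is skew-Hermitian, has norm $\bigO(1)$, and satisfies $G=z(I-2(H+I)^{-1})$. Round $H$ to a dyadic skew-Hermitian $H'$ with $\|H-H'\|\le\eta/2$, and define $G'$ by the same formula. Then $G'$ is unitary. Both $(H+I)^{-1}$ and $(H'+I)^{-1}$ have norm at most one, so $\|G-G'\|\le2\|H-H'\|$. Cramer's rule bounds the denominator.
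\end{proof}

Every gate is replaced in this way with $\eta=\eps/(2g)$. The resulting state $\psi'$ satisfies
\begin{equation}
\label{eq:rational}
\|\psi'-\psi\|\le\eps/2 .
\end{equation}
Separating real and imaginary parts identifies $\mathbb{C}^{2^n}$ with $\mathbb{R}^D$, where $D=2^{n+1}$. From now on, gates are rational orthogonal matrices on $\mathbb{R}^D$, and $e_0$ denotes $\vert0^n\rangle$. For a gate sequence $W$, let $U_W$ be the matrix it applies. Let $W^*$ be the reversed sequence of transposed gates, so that $U_{W^*}=U_W^\tp$.

\subsection{Parameters}

Let $k$ be the least power of two with $k\ge\log g$, and set
\begin{equation}
\label{eq:parameters}
\begin{aligned}
L&=\bigl\lceil(13k)^{2/\gamma}\bigr\rceil, & m&=24kL, & \sigma&=\sqrt{12mD},\\
J&=\lfloor\log_L(g/a)\rfloor, & A&=\lceil g/L^J\rceil .
\end{aligned}
\end{equation}
Here $m$ is the number of small steps per level, $\sigma$ is the error level to be maintained, $J$ is the number of levels, and $A$ is the number of top-level segments. The definitions imply that $k$ divides $D$ and that
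\begin{equation}
\label{eq:facts}
J\le k,\qquad A\le 2g/L^J<2aL,\qquad \log m=\bigO(\gamma^{-1}\log\log g).
\end{equation}

\subsection{Registers and Instructions}

The machine has two registers $x,y\in\Z^D$ and buffers $h_1,\dots,h_J\in\Z^{D/k}$. The coordinates are divided into $k$ consecutive blocks of equal size. For a block $B$, write $x_B$ for the restriction of $x$ to $B$, and $P_B$ for the coordinate projection onto $B$.

Let $w$ be a vector whose entries are multiples of $1/q$. For $u$ uniform on $\{0,\dots,q-1\}$, define $\rd_u(w)=\lfloor w+u/q\rfloor$ entrywise. Then
\begin{equation}
\label{eq:round}
\E_u\rd_u(w)=w,\qquad \|\rd_u(w)-w\|_\infty<1 .
\end{equation}
The integer $u$ is called a \emph{dither}. One dither serves all coordinates. There are four instructions:
\begin{center}
\begin{tabular}{ll}
$\textsc{Swap}$ & exchange $x$ and $y$,\\
$\textsc{Exch}(j,B)$ & exchange $h_j$ and $y_B$,\\
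$\textsc{Add}(j,B,c)$ & $h_j\leftarrow h_j+\rd_u(c\,x_B)$, for rational $c$,\\
$\textsc{Gate}(G)$ & $y\leftarrow y+\rd_u(Gx)$.
\end{tabular}
\end{center}
In the last two, $q$ is the denominator of $c$ or of $G$. With its dither fixed, each instruction is a bijection: the first two are their own inverses, and the last two are undone by subtraction. A \emph{program} is a fixed list of instructions and inverse instructions. Its \emph{inverse} undoes them in reverse order with the same dithers.

\section{Reversible Gate Application}
\label{sec:gates}

\subsection{Error Model}

Let a program have independent dithers $u_1,\dots,u_p$, listed in order of first use. It \emph{realizes} a linear map $M$ on $\mathbb{R}^{2D}$ \emph{with noise $\tau$} if there are constants $c_i$ with $\sum_ic_i^2\le\tau^2$ for which the following holds. Started from any $(x,y)=v\in\Z^{2D}$, with the buffers it uses equal to zero, the program returns those buffers to zero and ends with
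\begin{equation}
\label{eq:realize}
(x,y)=Mv+\sum_{i=1}^p d_i,\qquad \E[d_i\mid u_1,\dots,u_{i-1}]=0,\qquad\|d_i\|\le c_i,
\end{equation}
where $d_i$ is a function of $v,u_1,\dots,u_i$. This property will be proved for each program used. No statistical assumption is made about the state.

Pinelis's inequality~\cite[Theorem~3.5]{pinelis} states that martingale differences in a Hilbert space with $\|d_i\|\le c_i$ and $\sum_i c_i^2\le\tau^2$ satisfy
\begin{equation}
\label{eq:tail}
\Pr\Bigl[\,\bigl\|\textstyle\sum_id_i\bigr\|\ge\Lambda\tau\Bigr]\le2e^{-\Lambda^2/2}\qquad\text{for all }\Lambda>0 .
\end{equation}

\begin{lemma}
\label{lem:compose}
Let $r$ programs with independent dithers realize $M_1,\dots,M_r$ with noises $\tau_1,\dots,\tau_r$. Suppose that $\|M_r\cdots M_{i+1}\|\le\kappa$ for $1\le i\le r$. Run in sequence, the programs realize $M_r\cdots M_1$ with noise $\kappa(\sum_i\tau_i^2)^{1/2}$.
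\end{lemma}

\begin{proof}
Let $v_i$ be the register contents after program $i$, and let $\xi_i=v_i-M_iv_{i-1}$. Then
\[
v_r-M_r\cdots M_1v_0=\sum_iM_r\cdots M_{i+1}\,\xi_i .
\]
The vector $v_{i-1}$ is determined by earlier dithers. Conditionally on them, $\xi_i$ has a decomposition~\eqref{eq:realize} whose bounds do not depend on $v_{i-1}$. Multiplication by a fixed matrix of norm at most $\kappa$ keeps the conditional means zero and scales the bounds by at most $\kappa$. Concatenating these decompositions proves the claim.
\end{proof}

\subsection{Applying One Gate}
\label{sec:single}

For an orthogonal matrix $U$, define two shears and a rotation of $\mathbb{R}^{2D}$:
\begin{equation}
\begin{gathered}
X(t)=\begin{pmatrix}I&-tU^\tp\\0&I\end{pmatrix},\qquad
Y(s)=\begin{pmatrix}I&0\\sU&I\end{pmatrix},\\
\Rot(\theta)=\begin{pmatrix}\cos\theta\,I&-\sin\theta\,U^\tp\\ \sin\theta\,U&\cos\theta\,I\end{pmatrix}.
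\end{gathered}
\end{equation}
Conjugation by $I\oplus U$ reduces all three to the case $U=I$. Hence $\Rot(\theta)$ is orthogonal, angles add under composition, and a $2\times2$ computation gives
\begin{equation}
\label{eq:shears}
X(t)Y(s)X(t)=\Rot(\theta)\qquad\text{for}\quad t=\tan\frac\theta2,\quad s=\frac{2t}{1+t^2}.
\end{equation}
The map $\Rot(\pi/2)$ sends $(x,y)$ to $(-U^\tp y,Ux)$. Followed by a swap, it equals $U\oplus(-U^\tp)$.

For a single gate $G$, let $\Phi_0(G)$ be the following program of eight instructions, with independent dithers:
\[
\bigl[\textsc{Swap};\textsc{Gate}(-G^\tp);\textsc{Swap}\bigr];\ \bigl[\textsc{Gate}(G)\bigr];\ \bigl[\textsc{Swap};\textsc{Gate}(-G^\tp);\textsc{Swap}\bigr];\ \textsc{Swap}.
\]
By~\eqref{eq:round}, the three brackets realize $X(1)$, $Y(1)$ and $X(1)$ for $U=G$, each with noise $\sqrt D$. These shears have norm at most $2$. \Cref{lem:compose} with $\kappa=4$ shows that
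\begin{equation}
\label{eq:base}
\Phi_0(G)\text{ realizes }G\oplus(-G^\tp)\text{ with noise }\sqrt{48D}\le\sigma .
\end{equation}

\section{Recursive Error Reduction}
\label{sec:recursion}

This section constructs, for each sequence $W$ of $L^j$ gates, a program $\Phi_j(W)$ that obeys the same noise bound $\sigma$ as a single gate. For $j\ge1$, split $W$ into consecutive parts $W_1,\dots,W_L$ of equal length, and define
\begin{equation}
\Psi_j(W)=\Phi_{j-1}(W_1);\ \dots;\ \Phi_{j-1}(W_L),
\end{equation}
with independent dithers. The program $\Phi_j$ will use only the buffers $h_1,\dots,h_j$, so $\Psi_j$ does not touch $h_j$.

\subsection{Block Updates}

To add a small multiple of $U_Wx$ to $y$, one would like to run $\Psi_j(W)$, read the result, and undo the run. The difficulty is that $\Psi_j(W)$ uses $y$ as scratch space and its rounding errors depend on $y$. Once $y$ has been changed, the run can no longer be undone exactly. \Cref{alg:update} therefore moves the block that is to be changed out of the register first.

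\begin{algorithm}[htbp]
\caption{$\textsc{Update}_j(W,B,c)$.}
\label{alg:update}
\begin{algorithmic}[1]
\REQUIRE $h_1=\dots=h_j=0$
\STATE $\textsc{Exch}(j,B)$
\STATE Run $\Psi_j(W)$ with new dithers \COMMENT{forward pass}
\STATE $\textsc{Add}(j,B,c)$ with a new dither
\STATE Run the inverse of line 2, with the dithers of line 2 \COMMENT{replay}
\STATE $\textsc{Exch}(j,B)$
\end{algorithmic}
\end{algorithm}

\begin{lemma}
\label{lem:update}
Suppose that $\Psi_j(W)$ realizes $U_W\oplus V$ with noise $\tau$, for some matrix $V$. Then $\textsc{Update}_j(W,B,c)$ realizes $(x,y)\mapsto(x,\,y+cP_BU_Wx)$ with noise $(c^2\tau^2+D/k)^{1/2}$.
\end{lemma}

\begin{proof}
After line 1 the registers hold $(x,y-P_By)$ and $h_j=y_B$. After line 2 the first register holds $x'=U_Wx+\sum_id_i'$, where $d_i'$ is the first half of the increment $d_i$ in~\eqref{eq:realize}. Line 3 changes only $h_j$, which $\Psi_j(W)$ neither reads nor writes. Line 4 therefore restores $(x,y-P_By)$ and the lower buffers exactly. Line 5 returns $h_j$ to zero.

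The net effect is to add $\rd_u(cx_B')$ to $y_B$. The error consists of the increments $cP_Bd_i'$, followed by the rounding error of line 3. The former are martingale differences of norm at most $|c|c_i$. By~\eqref{eq:round}, the latter has conditional mean zero and norm at most $\sqrt{D/k}$.
\end{proof}

\subsection{Recursive Algorithm}

The rotation by $\pi/2$ is divided into $m$ small rotations with rational shear coefficients. For $1\le i\le m$, put
\begin{equation}
\label{eq:coefficients}
t_i=\frac{m}{m^2+i(i-1)}\le\frac1m,\qquad s_i=\frac{2t_i}{1+t_i^2}\le\frac2m,\qquad\theta_i=2\arctan t_i .
\end{equation}
Since $\arctan t_i=\arctan\frac im-\arctan\frac{i-1}m$, the angles $\theta_i$ sum to exactly $\pi/2$. \Cref{alg:phi} performs each small rotation as three shears, and each shear as $k$ block updates.

\begin{algorithm}[htbp]
\caption{$\Phi_j(W)$ for $j\ge1$. Different updates have independent dithers.}
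\label{alg:phi}
\begin{algorithmic}[1]
\REQUIRE A sequence $W$ of $L^j$ gates; $h_1=\dots=h_j=0$
\FOR{$i=1$ to $m$}
\STATE \textbf{for} each block $B$: \quad $\textsc{Swap}$; $\textsc{Update}_j(W^*,B,-t_i)$; $\textsc{Swap}$
\STATE \textbf{for} each block $B$: \quad $\textsc{Update}_j(W,B,s_i)$
\STATE \textbf{for} each block $B$: \quad $\textsc{Swap}$; $\textsc{Update}_j(W^*,B,-t_i)$; $\textsc{Swap}$
\ENDFOR
\STATE $\textsc{Swap}$
\end{algorithmic}
\end{algorithm}

A \emph{step} of $\Phi_j$ is one update together with its enclosing swaps, if any. A \emph{round} consists of the $3k$ steps with the same $i$.

\subsection{Correctness}

\begin{lemma}
\label{lem:recursion}
For $0\le j\le J$ and every sequence $W$ of $L^j$ gates, $\Phi_j(W)$ realizes $U_W\oplus(-U_W^\tp)$ with noise $\sigma$. Moreover, for $j\ge1$:
\begin{enumerate}
\item[(a)] every initial run of the $L$ calls in $\Psi_j(W)$ realizes an orthogonal map with noise $\sigma\sqrt L$;
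\item[(b)] every initial run of steps of $\Phi_j(W)$ realizes a map of norm at most $e^{4/m}$ with noise $\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The proof is by induction on $j$, and the case $j=0$ is~\eqref{eq:base}. Let $j\ge1$. The induction hypothesis and \cref{lem:compose} with $\kappa=1$ give (a). In particular, $\Psi_j(W)$ realizes $U_W\oplus V$ with noise $\sigma\sqrt L$ for some orthogonal $V$, and likewise for $W^*$.

Put $U=U_W$. By \cref{lem:update}, a step in line 3 realizes $y\leftarrow y+s_iP_BUx$, and a step in line 2 or 4 realizes $x\leftarrow x-t_iP_BU^\tp y$. Call these the ideal maps of the steps. A step with coefficient $c$ has squared noise $c^2L\sigma^2+D/k$.

Within one line, the ideal maps of consecutive steps compose to a map of the same form, with $P_B$ replaced by the projection onto a union of blocks. This map has norm at most $1+|c|$. Complete lines give $X(t_i)$, $Y(s_i)$ and $X(t_i)$, so a complete round gives $\Rot(\theta_i)$ by~\eqref{eq:shears}. Any consecutive part of a round has norm at most
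\[
(1+t_i)^2(1+s_i)\le e^{4/m}.
\]
An initial run of steps consists of complete rounds, which are orthogonal, and at most one partial round. This proves the norm bound in (b).

An arbitrary consecutive run of steps contains at most two partial rounds, so its ideal map has norm at most $e^{8/m}\le e^{1/3}<\sqrt2$. \Cref{lem:compose} thus applies with $\kappa=\sqrt2$. The squared noise of any initial run is at most
\begin{equation}
\label{eq:fixedpoint}
2\sum_{i=1}^m\Bigl(kL\sigma^2(2t_i^2+s_i^2)+3D\Bigr)\le\frac{12kL}{m}\,\sigma^2+6mD=\frac{\sigma^2}2+\frac{\sigma^2}2=\sigma^2,
\end{equation}
by~\eqref{eq:coefficients} and~\eqref{eq:parameters}. This completes (b). All $m$ rounds together realize $\Rot(\pi/2)$, and the final swap turns this into $U\oplus(-U^\tp)$ with the same noise.
\end{proof}

The \emph{main program} pads the circuit with identities to $AL^J$ gates, cuts it into $A$ segments of length $L^J$, and runs $\Phi_J$ on each segment with independent dithers. It starts from $(x,y)=(Se_0,0)$ and zero buffers, where the positive integer $S$ is chosen later. By \cref{lem:compose,lem:recursion}, every initial run of segments realizes an orthogonal map with noise $\sigma\sqrt A$. The ideal final value of $x$ is $S\psi'$.

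\subsection{Cost Analysis}

Let $Q_j$ be the number of instructions in $\Phi_j$, so that $Q_0=8$. There are $3mk$ steps, each with at most $2LQ_{j-1}+5$ instructions. Since $LQ_{j-1}\ge16$ and $(13k)^2\le L^\gamma$,
\[
Q_j\le3mk(2LQ_{j-1}+5)+1\le7mkL\,Q_{j-1}=168k^2L^2Q_{j-1}\le L^{2+\gamma}Q_{j-1}.
\]
By~\eqref{eq:facts} and $L^J\le g/a$, the main program has length
\begin{equation}
\label{eq:length}
Q=AQ_J\le16\,g\,L^{(1+\gamma)J}\le16\,g\,(g/a)^{1+\gamma}\le16g^3 .
\end{equation}

\section{Memory Analysis}
\label{sec:memory}

A small final error does not by itself bound the memory. The registers must also stay small in the middle of $J$ nested calls.

\subsection{Register Growth}

\begin{lemma}
\label{lem:growth}
Let $0<\delta<1$, and set
\begin{equation}
\label{eq:radius}
\Lambda=\sqrt{2\ln(2Q/\delta)},\qquad R=30\Bigl(S+\Lambda\sigma\bigl(\sqrt A+2J\sqrt L\bigr)\Bigr).
\end{equation}
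With probability at least $1-\delta$, every register and buffer has norm at most $R$ throughout the main program, and at the end $\|x-S\psi'\|\le\Lambda\sigma\sqrt A$.
\end{lemma}

\begin{proof}
A replay at level $j$ starts from the values of $x,y,h_1,\dots,h_{j-1}$ at which its forward pass ended. It retraces that pass backwards and leaves the other buffers alone. Replays therefore produce no new values, and only execution outside all replays needs to be considered. There, each call has dithers that have not been used before it starts, so they are independent of its input.

Place a checkpoint after each segment of the main program, after each step of a call of $\Phi_j$ with $j\ge1$, and after each of the $L$ calls in a forward pass $\Psi_j$. At a checkpoint, compare $(x,y)$ with the ideal image of the actual input of the enclosing main program, $\Phi_j$ or $\Psi_j$. Conditionally on that input, the deviation has noise $\sigma\sqrt A$, $\sigma$ or $\sigma\sqrt L$ respectively, by \cref{lem:recursion}. Distinct checkpoints follow distinct instructions, so there are at most $Q$ of them. By~\eqref{eq:tail} and a union bound, with probability at least $1-\delta$ every deviation is at most $\Lambda$ times its noise. Assume this event, which includes the stated bound on the final error.

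Define
\[
r_J=S+\Lambda\sigma\sqrt A,\qquad r_{j-1}=e^{4/m}r_j+2\Lambda\sigma\sqrt L .
\]
The pair $(x,y)$ has norm at most $r_J$ between segments. Suppose that a call of $\Phi_j$, with $j\ge1$, has an input of norm at most $r_j$. By \cref{lem:recursion}(b), the norm between its steps is at most $e^{4/m}r_j+\Lambda\sigma$. The buffer $h_j$ holds either zero or a block of one of these states. Swapping the registers and moving a block into an empty buffer do not increase the norm of $(x,y)$. By \cref{lem:recursion}(a), the norm before and after each call of $\Phi_{j-1}$ is then at most
\[
e^{4/m}r_j+\Lambda\sigma+\Lambda\sigma\sqrt L\le r_{j-1}.
\]
By downward induction on $j$, all values outside calls of $\Phi_0$ have norm at most $r_0$. Since $J\le k\le m/24$,
\[
r_0\le e^{4J/m}\bigl(r_J+2J\Lambda\sigma\sqrt L\bigr)\le R/15 .
\]
Inside $\Phi_0$, each of the three shears takes a norm $r$ to at most $2r+\sqrt D$. The norm there is at most $8r_0+7\sqrt D\le15r_0\le R$.
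\end{proof}

\subsection{Memory Model}
\label{sec:coding}

Amplitudes may differ greatly in size, so the arrays use a variable-length code. An integer $z$ is stored as a sign bit followed by the Elias gamma code~\cite{elias} of $|z|+1$. This is a prefix code of length at most $2+2\log(1+|z|)$. A vector with $N$ entries and norm at most $R$ has mean absolute entry at most $R/\sqrt N$. By concavity of the logarithm, it occupies at most
\begin{equation}
\label{eq:code}
N\Bigl(2+2\log\bigl(1+R/\sqrt N\bigr)\Bigr)
\end{equation}
bits. Each array is given this capacity in advance, and the algorithm aborts if a capacity is exceeded. On the event of \cref{lem:growth} it does not abort. The registers and buffers have $2D+JD/k\le3D$ entries in total, and each array has at least $D/k$ entries. Together they occupy $\bigO(2^nb_0)$ bits, where
\begin{equation}
\label{eq:b0}
b_0=\log\bigl(2+R\sqrt{k/D}\bigr)=\bigO\bigl(\log m+\log A+\log\Lambda+\log(2+S/\sigma)\bigr).
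\end{equation}

Each instruction is one sweep on the coded arrays. For \textsc{Swap}, \textsc{Exch} and \textsc{Add}, the operands are scanned and the result is written to a temporary array. A gate couples the eight coordinates that differ in three index bits: its two qubits and the bit that separates real from imaginary parts. For \textsc{Gate}, split $x$ and $y$ into eight streams each according to these bits, preserving order. Reading the streams in parallel yields the coupled groups one at a time. The updated streams are then merged. This needs a constant number of temporary arrays, which all levels share. With schoolbook arithmetic, a sweep costs $\bigO\bigl(2^n(b_0+\log(g/\eps))^2\bigr)$ bit operations.

The dithers must be stored for the replays. There are at most $Q$ of them. Each has $\bigO(\log(g/\eps))$ bits, by \cref{lem:rational} for \textsc{Gate}, and by~\eqref{eq:coefficients} for \textsc{Add}, which occurs only when $L\le g$. The dithers and the entire instruction list therefore fit in
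\begin{equation}
\label{eq:tape}
\bigO\bigl(g^3(n+\log(1/\eps))\bigr)=\bigO\bigl(2^{3n/4}(n+\log(1/\eps))\bigr)
\end{equation}
bits. This is the reason for the hypothesis $g\le2^{n/4}$.

\subsection{Stored Output}

\begin{proof}[Proof of \cref{thm:main}]
Take $\delta=\eps$ and $S=\lceil2\Lambda\sigma\sqrt A/\eps\rceil$. Run the main program and set $\tilde\psi=x/S$. By \cref{lem:growth}, with probability at least $1-\eps$ there is no abort and $\|\tilde\psi-\psi'\|\le\eps/2$. Together with~\eqref{eq:rational}, this gives the error bound. The number of sweeps follows from~\eqref{eq:length}.

Since $\Lambda^2=\bigO(\log(g/\eps))$, equations~\eqref{eq:facts} and~\eqref{eq:b0} show that $b_0$ satisfies~\eqref{eq:bits}. The storage~\eqref{eq:tape} adds $\bigO(\log(1/\eps))$ bits per amplitude.
\end{proof}

\subsection{Streamed Output and Sampling}

The main program is unbiased. High accuracy can therefore be reached by averaging coarse runs, one part of the output at a time.

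\begin{proof}[Proof of \cref{thm:stream}]
Take $a=1$ and $S=\lceil\sigma\sqrt A\rceil$, so that a run has noise at most $S$. Let $k'$ be the least power of two with $k'\ge\log(1/\eps)$. Since $\eps\ge2^{-n}$, it divides $D$. Divide the coordinates into $k'$ consecutive parts of equal size, and put
\[
r=\bigl\lceil8k'\eps^{-2}\ln(4/\eps)\bigr\rceil .
\]
For each part $C$ in turn, run the main program $r$ times with new dithers, add the final values of $x_C$ in an accumulator, and output the sum divided by $rS$. This takes $\bigO(k'rQ)$ sweeps, which is the stated number.

First ignore the capacity limits. The error $\tilde\psi-\psi'$ is the sum of $k'r$ independent run errors, each projected onto a part and divided by $rS$. It is thus a sum of martingale differences whose squared bounds total at most $k'/r$. By~\eqref{eq:tail}, with probability at least $1-\eps/2$,
\[
\|\tilde\psi-\psi'\|\le\sqrt{2\ln(4/\eps)\,k'/r}\le\eps/2 .
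\]
Set the capacities by \cref{lem:growth} with $\delta=\eps/(2k'r)$. With probability at least $1-\eps/2$, all runs stay within norm $R$, and the accumulator stays within norm $rR$. The error claim now follows from~\eqref{eq:rational}.

Again $\Lambda^2=\bigO(\log(g/\eps))$, and now $S/\sigma=\bigO(\sqrt L)$. Hence~\eqref{eq:b0} gives $b_0=\bigO(\gamma^{-1}\log\log(g/\eps))$. By~\eqref{eq:code}, the accumulator takes $\bigO\bigl((D/k')(b_0+\log r+\log k')\bigr)$ bits. This is $\bigO(Db_0)$ because $\log r=\bigO(k')$. The storage~\eqref{eq:tape} is reused between runs and is $\bigO(2^n)$.

To sample, apply weighted reservoir sampling to the output stream, with the squared entries as weights. This measures $\tilde\psi/\|\tilde\psi\|$ in the computational basis. The trace distance between that state and $\psi$ equals the distance from $\psi$ to the complex line through $\tilde\psi$, which is at most $\|\tilde\psi-\psi\|$. Adding the failure probability gives total variation distance at most $2\eps$.
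\end{proof}

\section{Lower Bound for Amplitude-Wise Rounding}
\label{sec:lower}

Call a simulator \emph{amplitude-wise} if it meets two conditions. It stores each amplitude as a binary string, decoded by a fixed map. It applies a diagonal gate by replacing each string with a random string whose distribution, given the past, depends only on the old string and the corresponding diagonal entry. This covers fixed-point, floating-point, polar and variable-length formats, with deterministic or stochastic rounding. The format may depend on $n$ and $g$.

\begin{theorem}
\label{thm:lower}
Let $g$ be sufficiently large, $T=\lfloor g^{1/3}\rfloor$ and $\theta=\pi/T$. Let $\psi_t$ be the uniform superposition after $t$ applications of $\operatorname{diag}(1,e^{i\theta})$ to the first qubit. Suppose that an amplitude-wise simulator produces vectors $\tilde\psi_t$ with $\E\|\tilde\psi_t-\psi_t\|^2\le1/8$ for $0\le t\le2g$. Then at some time its expected storage is $\Omega(2^n\log g)$ bits.
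\end{theorem}

\begin{proof}
Choose uniformly an index whose first qubit is $1$, and let $Z_t$ be its string at time $t$. This is a time-homogeneous Markov chain. Let $P$ be its transition operator. Let $\phi(z)$ be $2^{n/2}$ times the decoded value of $z$, projected onto the closed unit disk. The hypothesis gives $\E|\phi(Z_t)-e^{i\theta t}|^2\le1/4$. Define
\[
f=\frac1g\sum_{s=0}^{g-1}e^{-i\theta s}P^s\phi,\qquad F_t=e^{-i\theta t}f(Z_t).
\]
Then $|f|\le1$, and telescoping gives $\|Pf-e^{i\theta}f\|_\infty\le2/g$. For $t<g$, the mean $\E F_t$ is an average of numbers within $1/2$ of $1$, so $\E|F_t|\ge1/2$. Call the time $t$ \emph{strong} if $|F_t|\ge1/4$. Each $t<g$ is strong with probability at least $1/3$.

The next step shows that the string at a strong time rarely recurs soon. For $1\le s\le T$ one has $|\E[F_{t+s}\mid Z_t]-F_t|\le2s/g$, and therefore
\[
\E|F_{t+s}-F_t|^2\le\E|F_{t+s}|^2-\E|F_t|^2+4s/g .
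\]
Summing over $t$ gives $\sum_{t<g}\E|F_{t+s}-F_t|^2\le5s$. If $t$ is strong and $Z_{t+s}=Z_t$, then
\[
|F_{t+s}-F_t|\ge\tfrac14|e^{i\theta s}-1|\ge\frac{s}{2T}.
\]
The expected number of strong times $t<g$ whose string recurs within $T$ steps is thus at most $\sum_{s\le T}20T^2/s=o(g)$.

Let $\ell=\lfloor\log T\rfloor-6$. There are at most $T/32$ strings of length at most $\ell$. Among the times $t<g$, each string occurs at most $\lceil g/T\rceil$ times without recurring within $T$ steps. Short strings account for at most $g/16$ such times. The expected number of $t<g$ at which $Z_t$ is longer than $\ell$ is therefore at least $g/3-o(g)-g/16\ge g/4$. For some $t$, the string $Z_t$ is longer than $\ell$ with probability at least $1/4$. The expected storage at that time is at least $2^{n-1}\ell/4$.
\end{proof}

\section{Limitations and Discussion}
\label{sec:limitations}

\textbf{Scope of the improvement.} The results improve the precision rule and the memory requirement of~\cite{source}, and the best bounds known to me for either at polynomial slowdown. They do not improve the measured running times in~\cite{source}. Memory is saved at the price of more sweeps.

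\textbf{Constants.} The algorithm has not been implemented, and its constants are large. For $g=10^6$ and $\gamma=1$, equation~\eqref{eq:parameters} already gives $L=173056$. As parameterized here, it offers no advantage over single precision on present-day circuits.

\textbf{Circuit model.} The simulator is randomized and handles unitary circuits with measurement at the end. Orthogonality is used both in~\eqref{eq:shears} and in the control of register growth, so noise channels are not covered.

\textbf{Scope of the lower bound.} \Cref{thm:lower} concerns gate-by-gate rounding, and its test circuit would collapse under fusion. It shows that the variable-length code alone cannot explain the saving. It does not show that $\log\log g$ is optimal.

\section{Conclusion}
\label{sec:conclusion}

Accumulated rounding error does not force a state-vector simulator to keep $\Theta(\log g)$ bits per amplitude. For a fixed error, $\bigO(\log\log g)$ bits suffice with $\bigO(g^{2+\gamma})$ sweeps, and \cref{thm:main} interpolates between this point and ordinary simulation. The proof rests on~\eqref{eq:fixedpoint}, which holds the error constant from one level to the next, and on \cref{lem:growth}, which lets all levels share two registers of small norm.

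Three questions remain open: whether a constant number of bits per amplitude suffices at polynomial slowdown, whether $o(\log g)$ bits are possible with $g^{2-\Omega(1)}$ sweeps, and whether the dithers can be chosen deterministically.

\end{document}
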